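\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Jp}[1]{(\mathrm{J}_{#1})}
\newcommand{\Js}[1]{(\mathrm{J}^*_{#1})}
\newcommand{\EE}{(\mathrm{E})}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{The Spectrum of Generalized Integration Operators on Hardy Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a linear differential equation in the unit disc, of any order and with matrix coefficients of Bloch type growth, is well posed in $H^p$. This replaces the smallness hypothesis in a theorem of R\"atty\"a by a necessary and sufficient condition. It also describes, for all $0<p<\infty$, the spectrum of every operator in the algebra generated by bounded multiplication operators and bounded generalized integration operators of a given order. From order two on, the answer involves an obstruction that is independent of $p$ and produces a transition at $p=2$.
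\end{abstract}

\maketitle

\section{Introduction}

For $0<p<\infty$ let $H^p$ be the Hardy space of the unit disc $\DD$, and write $Vf(z)=\int_0^zf(t)\,dt$. The operator $T_gf=V(fg')$ is bounded on $H^p$ exactly when $g\in BMOA$ \cite{Po77,AS,AC}. Its resolvent has been of interest from the start: since $(1-\mu T_g)^{-1}1=e^{\mu(g-g(0))}$, invertibility for small $\mu$ gives the analytic John--Nirenberg inequality. Aleman and Pel\'aez \cite{AP} found all the admissible $\mu$. They proved that $1-\mu T_g$ is invertible on $H^p$ if and only if $e^{\mu g}\in H^p$ and $|e^{\mu g}|^p$ is an $A_\infty$ weight. Limani and Malman \cite{LM} used this to study the shape of the spectrum and to identify the quasinilpotent $T_g$.

Chalmoukis \cite{Ch} introduced the operators of order $n$
\[
T_{g,a}f=V^n\Big(\sum_{k=0}^{n-1}a_kf^{(k)}g^{(n-k)}\Big),\qquad a_0=1,
\]
whose boundedness between Hardy spaces is now understood \cite{Ch,CN,YL}. Here the resolvent is the solution operator of a differential equation of order $n$. By a Neumann series argument, Chalmoukis recovered a theorem of R\"atty\"a \cite{Ra}, which goes back to Pommerenke \cite{Po82} for $n=2$: if the coefficients are small in suitable $BMOA$ and Bloch norms, then all solutions lie in $H^p$. For large coefficients, Gr\"ohn \cite{Gr} recently proved that the solutions of $u''+Au=0$ lie in some Hardy space whenever $A$ is the second derivative of a $BMOA$ function; see also \cite{GNR}. To our knowledge, no criterion for invertibility has been available beyond the scalar first order case, where the resolvent is given by an explicit formula. We give one here.

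Fix $n,d\ge1$ and let $A_0,\dots,A_{n-1}$ be analytic $d\times d$ matrix functions with
\begin{equation}\label{growth}
\sup_{z\in\DD}\,(1-|z|)^{n-k}|A_k(z)|<\infty,\qquad 0\le k<n.
\end{equation}
Equivalently, $A_k=g_k^{(n-k)}$, where the \emph{symbols} $g_k$ have entries in the Bloch space. For $\CC^d$-valued analytic $f$ put
\begin{equation}\label{LD}
Lf=f^{(n)}+\sum_{k=0}^{n-1}A_kf^{(k)},\qquad Df=V^n\Big(\sum_{k=0}^{n-1}A_kf^{(k)}\Big).
\end{equation}
If $g_0\in BMOA$, then $D$ is bounded on every $H^p$ \cite[Section 3]{Ch}. We call $L$ \emph{well posed in $H^p$} if, for every $h\in H^p$, all $f$ with $Lf=h^{(n)}$ belong to $H^p$.

For a dyadic arc $Q$ of $\TT$, with midpoint $e^{2\pi ix_Q}$ and normalized length $|Q|$, let $z_Q=e^{2\pi i(x_Q+i|Q|)}$. Define the jet
\[
j_zf=\big(f(z),\,(1-|z|)f'(z),\,\dots,\,(1-|z|)^{n-1}f^{(n-1)}(z)\big),
\]
and let $j'_zf$ be the same vector with its first entry replaced by $0$. We write $j_Q$ and $j_Q'$ when $z=z_Q$. Consider the following two conditions on the solutions of $Lu=0$.

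\medskip
\noindent$\Jp p$ Every solution is in $H^p$, and there is $C$ such that, for all dyadic arcs $Q$ and all solutions $u$,
\[
\frac1{|Q|}\int_Q|u|^p\,dm\le C\,|j_Qu|^p.
\]

\noindent$\EE$ There are $c,C>0$ such that every dyadic arc $Q_0$ contains a measurable set $E$ with $|E|\ge c|Q_0|$ for which, for all dyadic $Q\subset Q_0$ and all solutions $u$,
\[
\sum_{R\subset Q}|j'_Ru|^2\,|E\cap R|\le C\,|Q|\,|j_Qu|^2 .
\]
The sum is over dyadic arcs $R$. Our main result is the following.

\begin{theorem}\label{main}
Let $0<p<\infty$ and assume \eqref{growth}. The following are equivalent.
\begin{enumerate}
\item[(a)] $L$ is well posed in $H^p$.
\item[(b)] $g_0\in BMOA$ and $1+D$ is invertible on $H^p$.
\item[(c)] Conditions $\Jp p$ and $\EE$ hold.
\end{enumerate}
\end{theorem}

When $n=1$, condition $\EE$ is empty. If also $d=1$, then $\Jp p$ is the reverse Jensen form of the $A_\infty$ condition for $|e^{-g_0}|^p$, and we recover the theorem of Aleman and Pel\'aez. For $d>1$ it is a matrix $A_\infty$ condition in the spirit of \cite{NT,Vo}. The next theorem explains the role of $\EE$.

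\begin{theorem}\label{structure}
Assume \eqref{growth} and let $g_0\in BMOA$.
\begin{enumerate}
\item[(i)] If $p\ge2$, then $\Jp p$ implies $\EE$.
\item[(ii)] There is $p_0=p_0(L)\in[0,\infty]$ such that $L$ is well posed in $H^p$ exactly for $p<p_0$. Moreover, $p_0>0$ if and only if $\EE$ holds.
\item[(iii)] Condition $\EE$ is preserved when $BMOA$ functions are added to the symbols. It holds whenever all the symbols are in $BMOA$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{Tga}
Let $g\in BMOA$, $0<p<\infty$ and $\lambda\ne0$. Then $\lambda$ is in the resolvent set of $T_{g,a}$ on $H^p$ if and only if the equation $\lambda u^{(n)}=\sum_{k<n}a_ku^{(k)}g^{(n-k)}$ satisfies $\Jp p$.
\end{cor}

There is also a consequence stated in terms of the coefficients alone. If $g_1,\dots,g_{n-1}\in BMOA$ and $g_0$ is a Bloch function, then $L$ is well posed in some $H^p$ if and only if $g_0\in BMOA$. This extends Gr\"ohn's result on Hardy space solutions to inhomogeneous systems of any order and supplies a converse. It may be compared with the Carleson measure criteria for the Schwarzian derivative in \cite{AZ,BJ}.

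Because matrix coefficients are allowed, Theorem \ref{main} applies to sums of products of operators with different symbols. Let $\mathcal A_n$ be the algebra generated by the multiplication operators $M_\varphi$, $\varphi\in H^\infty$, and by all scalar operators $D$ of order $n$ with $g_0\in BMOA$. For instance, $\mathcal A_1$ contains every polynomial in finitely many bounded operators $T_g$; boundedness of such compositions, for one symbol, is studied in \cite{ACFPP}. Write $T\in\mathcal A_n$ as a polynomial in the generators. Deleting all monomials that contain an integration operator leaves a multiplication operator, whose symbol we call $\varphi_T$.

\begin{theorem}\label{algebra}
For every $T\in\mathcal A_n$ there is a function $\kappa:\CC\to[0,\infty]$, subharmonic on the open set $\{\kappa<\infty\}$, such that
\[
\sigma(T|H^p)=\{\lambda:\kappa(\lambda)\ge1/p\}\qquad\text{for all }0<p<\infty.
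\]
On the closure of $\varphi_T(\DD)$ one has $\kappa=\infty$. Elsewhere $\kappa(\lambda)=1/p_0(L_\lambda)$, for a system $L_\lambda$ obtained algebraically from $\lambda-T$, and this value is finite if all the symbols are in $BMOA$. If $\sigma(T|H^p)=\{0\}$ for one $p$, then the same is true for all $p$.
\end{theorem}

Finally, we compute a spectrum which shows that $\EE$ cannot be omitted and that the exponent $2$ in Theorem \ref{structure} is sharp. Let $g(z)=\sum_{k\ge0}z^{2^k}$, a Bloch function, and let
\[
\beta(t)=\lim_{r\to1}\frac{\log\int_\TT|e^{tg(r\zeta)}|\,dm(\zeta)}{\log\frac1{1-r}},\qquad t\in\CC,
\]
be its integral means spectrum. The existence of the limit is part of the proof below.

\begin{theorem}\label{example}
For this $g$, the operator $Tf=V^2(f'g')$ satisfies
\[
\sigma(T|H^p)=\{0\}\cup\{\lambda\ne0:\beta(q/\lambda)\ge q\},\qquad q=\max(p,2).
\]
There is $\mu>0$ such that $Lu=u''-\mu g'u'$ satisfies $\Jp p$ for every $p<2$ but is not well posed in any Hardy space.
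\end{theorem}

Section \ref{Prel} collects the tools we need, and Section \ref{Proofs} contains the proofs. For necessity, we test the inverse on solutions multiplied by powers of reproducing kernels and then use a convexity argument. For sufficiency, we prove an $L^2$ estimate on trees of dyadic arcs and sum it over a sparse family, in the manner of Lerner \cite{Le}.

\medskip
\noindent\emph{Notation.} The letters $P,Q,R,S$ denote dyadic arcs, and the children of an arc are its two halves. We write $m$ for normalized arc length, $|E|=m(E)$, and $\|\cdot\|_p$ for the quasinorm of $L^p(m)$ or $H^p$. For vectors and matrices, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ the operator norm. A \emph{solution} always means a solution of $Lu=0$. The constants in $\lesssim$ and $\eqsim$ may depend on $L$ and on the exponents, but not on the arcs or the functions being estimated.

\section{Preliminary Results}\label{Prel}

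Let $W_Q$ be the closed hyperbolic disc with centre $z_Q$ and a fixed radius. We take the radius so large that $W_Q$ contains the points $e^{2\pi i(x+iy)}$ with $e^{2\pi ix}\in\overline Q$ and $|Q|/2\le y\le|Q|$, and that $W_\TT\supset\{|z|\le e^{-2\pi}\}$. Then $1-|z|\eqsim|Q|$ on $W_Q$, the disc $W_Q$ contains $z_R$ for both children $R$ of $Q$, and the discs $W_Q$ with $Q\ni\zeta$ cover the radius ending at $\zeta$. Put
\begin{gather*}
\omega_Q(f)=\sup_{W_Q}\sum_{k=1}^n(1-|z|)^k|f^{(k)}|,\qquad
\ell_Q(f)=\sup_{W_Q}\,(1-|z|)^n|Lf|,\\
\alpha_Q=\sup_{W_Q}\,(1-|z|)^n|A_0|.
\end{gather*}

Fix Stolz angles $\Gamma(\zeta)$ and let $\mathsf S_kf(\zeta)^2=\int_{\Gamma(\zeta)}|f^{(k)}|^2(1-|z|)^{2k-2}dA$. For any aperture, any $k\ge1$ and any finite family of analytic functions $F_i$,
\begin{equation}\label{area}
\Big\|\Big(\sum_i|F_i|^2\Big)^{1/2}\Big\|_p\eqsim\Big(\sum_i\sum_{l<k}|F_i^{(l)}(0)|^2\Big)^{1/2}+\Big\|\Big(\sum_i(\mathsf S_kF_i)^2\Big)^{1/2}\Big\|_p ,
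\end{equation}
where the left side is the $H^p$ quasinorm of the vector $(F_i)$. For one function this is the area theorem of \cite{FS72,AB}. The general case follows by applying it to $\sum\pm F_i$ and using the Khintchine--Kahane inequalities.

The Hardy--Littlewood maximal operator $\cM$ is bounded on $L^t(\ell^s)$ for $1<s,t<\infty$ \cite{FS71}. Let $\cN$ be the nontangential maximal function for an aperture much wider than that of $\Gamma$, wide enough to contain all $W_Q$ with $Q\ni\zeta$. Since $(\cN F)^t\lesssim\cM(|F|^t)$ for $F\in H^t$, the maximal inequality, \eqref{area} and the sub-mean value property give
\begin{equation}\label{LP}
\Big\|\Big(\sum_i(\cN F_i)^2+\sum_i\sum_Q\omega_Q(F_i)^2\one_Q\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_i|F_i|^2\Big)^{1/2}\Big\|_p .
\end{equation}

For fixed $k\ge1$, a function $g$ is in $BMOA$ if and only if $|g^{(k)}|^2(1-|z|)^{2k-1}dA$ is a Carleson measure \cite{Je}. Equivalently,
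\begin{equation}\label{carleson}
\sum_{R\subset Q}|R|\,\sup_{W_R}\big((1-|z|)^k|g^{(k)}|\big)^2\lesssim|Q|\qquad\text{for all }Q.
\end{equation}
In particular, $g_0\in BMOA$ if and only if $\sum_{R\subset Q}\alpha_R^2|R|\lesssim|Q|$.

For $a\in\DD$ set
\[
\psi_a(z)=\frac{1-|a|}{1-\bar az},\qquad\tau_a(z)=\frac{1-|z|}{|1-\bar az|},\qquad\psi_Q=\psi_{z_Q}.
\]

\begin{lem}\label{gronwall}
There is $K$, depending only on $n$, $d$ and the bounds in \eqref{growth}, such that for every solution $u$ and every analytic $f$,
\begin{align}
|j_zu|&\lesssim\big(|\psi_a(z)|\,\tau_a(z)\big)^{-K}|j_au|,\label{G1}\\
\sup_{z\in W_Q}|j_zf|+\omega_Q(f)&\lesssim|j_Qf|+\ell_Q(f).\label{G2}
\end{align}
\end{lem}

\begin{proof}
By \eqref{growth}, $(1-|z|)^n|f^{(n)}|\lesssim|j_zf|+(1-|z|)^n|Lf|$. The same quantity therefore bounds the derivative of $j_zf$ with respect to hyperbolic arc length. Apply Gronwall's inequality along geodesics. For \eqref{G1}, note that the hyperbolic distance from $a$ to $z$ is at most a constant multiple of $\log\big(4/(|\psi_a(z)|\tau_a(z))\big)$.
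\end{proof}

A \emph{tree with top $P$} is a collection $\cS$ of dyadic subarcs of $P$ which contains, with each of its arcs $R$, every $Q$ with $R\subset Q\subset P$. It may be empty. We let $\cS^+$ consist of $P$ and the children of the arcs of $\cS$. The next lemma is a dyadic form of the comparison between maximal and area functions on Lipschitz domains \cite{Da}. We give a direct proof.

\begin{lem}\label{NS}
For every tree $\cS$ with top $P$ and every analytic $f$,
\[
\int_P\sup_{\zeta\in R\in\cS^+}|f(z_R)-f(z_P)|^2\,dm(\zeta)\lesssim\sum_{R\in\cS}\omega_R(f)^2|R|.
\]
\end{lem}

\begin{proof}
We may assume that $\cS$ is finite and nonempty. Identify arcs with subintervals of $[0,1]$, write $\omega_R=\omega_R(f)$, and put $\phi(w)=f(e^{2\pi iw})$. Then $y|\phi'(x+iy)|\lesssim\omega_R$ on $\overline R\times[|R|/2,|R|]$. Let $G'=\phi$ and $H(x,y)=G(x+iy)-iy\phi(x+iy)$, so that
\[
\partial_xH=\phi-iy\phi',\qquad\partial_yH=y\phi'.
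\]
If $x$ is an endpoint of some interval of $\cS^+$, let $y(x)$ be the least length of such an interval. For $R=[a,b)\in\cS^+$ define
\[
X_R=\frac{H(b,y(b))-H(a,y(a))}{|R|}.
\]
For $R\in\cS$, the value $X_R$ is the mean of the values at the two children. Thus $(X_R)$ is a stopped dyadic martingale.

Let $\widehat R$ be the parent of $R$, with $\widehat P=P$. The formula for $\partial_xH$ gives
\[
\frac{H(b,|R|)-H(a,|R|)}{|R|}=f(z_R)+O(\omega_{\widehat R}).
\]
For $x\in\{a,b\}$, the vertical segment from height $y(x)$ to height $|R|$ is a union of segments $\{x\}\times[|S|/2,|S|]$ with $S\in\cS$ and $x\in\overline S$. Indeed, one can take for $S$ the strict ancestors, of length at most $|R|$, of an interval that realizes $y(x)$. The formula for $\partial_yH$ now gives
\[
|X_R-f(z_R)|\lesssim\delta_R:=\omega_{\widehat R}+\sum_S\frac{|S|}{|R|}\,\omega_S ,
\]
where $S$ runs over the intervals of $\cS$ with $|S|\le|R|$ whose closure contains an endpoint of $R$.

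For a given $R$ there are at most four such $S$ of each length, and for a given $S$ at most four such $R$ of each length. By Cauchy--Schwarz, $\delta_R^2\lesssim\omega_{\widehat R}^2+\sum_S(|S|/|R|)^{3/2}\omega_S^2$. Hence
\[
\sum_{R\in\cS^+}\delta_R^2|R|\lesssim\sum_{S\in\cS}\omega_S^2|S|.
\]
Since $|X_R-X_{\widehat R}|\lesssim\delta_R+\delta_{\widehat R}$, Doob's inequality and the bound $\sup_{R\ni\zeta}\delta_R^2\le\sum_R\delta_R^2\one_R(\zeta)$ finish the proof.
\end{proof}

Our last tool is a known special case of the Maurey--Nikishin factorization theorem \cite{Ma}.

\begin{lem}\label{maurey}
Let $0<r<1$, and let $\phi_1,\phi_2,\dots$ be nonnegative measurable functions on a probability space. Suppose that $\int\phi^r\le C_1$ for every convex combination $\phi$ of them. Then there is a set $E$ of measure at least $c$ with $\int_E\phi_i\le C$ for all $i$. The constants $c,C>0$ depend only on $r$ and $C_1$.
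\end{lem}

\begin{proof}
Let $\phi_*$ maximize $\int(1+\phi)^r$ on the convex hull of the functions $\min(\phi_i,k)$, $i\le k$. Put $v_k=(1+\phi_*)^{r-1}\le1$. Differentiating at the maximum gives
\[
\int\min(\phi_i,k)\,v_k\le\int\phi_*v_k\le1+C_1,\qquad i\le k.
\]
By Chebyshev's inequality, $\int v_k\ge2c$ for some $c=c(r,C_1)>0$. A weak-star cluster point $v$ of $(v_k)$ satisfies $0\le v\le1$, $\int v\ge2c$ and $\int\phi_iv\le1+C_1$ for all $i$. Take $E=\{v\ge c\}$.
\end{proof}

\section{Proofs of the Main Theorems}\label{Proofs}

\subsection{The reverse Jensen condition}
For $R\subset Q$ let $\Phi(R,Q)$ be the linear map that sends $j_Qu$ to $j_Ru$ for every solution $u$. These maps compose along chains of arcs, and $\|\Phi(R,Q)\|\le C_0$ when $R$ is a child of $Q$. For $\zeta\in Q$ put
\[
\Phi_Q^*(\zeta)=\sup_{\zeta\in R\subset Q}\|\Phi(R,Q)\|\ge1 .
\]
We denote by $\Js p$ the condition that $\int_Q(\Phi_Q^*)^p\,dm\lesssim|Q|$ for all $Q$.

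Given $p$, fix an integer $\gamma>K+1+1/p$. Let $u$ be a solution and $F=u\psi_Q^\gamma$. On $W_R$, for $R\subset Q$, we have $|\psi_Q|\eqsim1$ and $|(\psi_Q^{-\gamma})^{(k)}|\lesssim|Q|^{-k}$. Thus $\omega_R(u)\lesssim\omega_R(F)+(|R|/|Q|)\sup_{W_R}|F|$. Together with Cauchy's estimates this gives, for $\zeta\in Q$,
\begin{equation}\label{uF}
\sup_{\zeta\in R\subset Q}|j_Ru|\lesssim\cN F(\zeta),\qquad
\sum_{\zeta\in R\subset Q}\omega_R(u)^2\lesssim\cN F(\zeta)^2+\sum_{R\ni\zeta}\omega_R(F)^2 .
\end{equation}

\begin{lem}\label{equiv}
Each of $\Jp p$ and $\Js p$ is equivalent to the estimate
\begin{equation}\label{weighted}
\|u\psi_Q^\gamma\|_p^p\lesssim|Q|\,|j_Qu|^p
\end{equation}
for all $Q$ and all solutions $u$. Consequently $\Jp p$ implies $\Jp q$ for $q<p$. Moreover, $\Jp2$ implies $\EE$.
\end{lem}

\begin{proof}
Assume $\Jp p$. For $2^k|Q|\le1$, the points of $\TT$ within distance $2^k|Q|$ of $Q$ are covered by boundedly many arcs $R$ of length $2^k|Q|$. For these, $|j_Ru|\lesssim2^{kK}|j_Qu|$ by \eqref{G1}. Hence
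\[
\|u\psi_Q^\gamma\|_p^p\lesssim\sum_{k\ge0}2^{-k\gamma p}\,2^{kKp}\,2^k|Q|\,|j_Qu|^p,
\]
which gives \eqref{weighted}. Next, \eqref{weighted}, \eqref{uF} and \eqref{LP}, applied to a basis of solutions, give $\Js p$. Finally, \eqref{G2} shows that $|u(r\zeta)|\lesssim\Phi_Q^*(\zeta)|j_Qu|$ for $\zeta\in Q$ and $r\ge|z_Q|$, so $\Js p$ implies $\Jp p$.

Monotonicity in $p$ is H\"older's inequality for $\Js p$. If $\Jp2$ holds, then \eqref{uF}, \eqref{LP} and \eqref{weighted} give $\EE$ with $E=Q_0$, because $|j'_Ru|\le\omega_R(u)$.
\end{proof}

\begin{lem}\label{iterate}
Let $r>0$, $\theta<1$ and $\Lambda<\infty$. Suppose that every $Q$ has a family $\ch(Q)$ of disjoint subarcs such that
\[
\sum_{R\in\ch(Q)}\|\Phi(R,Q)\|^r|R|\le\theta|Q|,
\]
and such that $\|\Phi(R,Q)\|\le\Lambda$ whenever $R\subset Q$ is not strictly contained in a member of $\ch(Q)$. Then $\Js r$ holds.
\end{lem}

\begin{proof}
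We have $(\Phi_Q^*)^r\le\Lambda^r+\sum_{R\in\ch(Q)}\|\Phi(R,Q)\|^r(\Phi_R^*)^r\one_R$. This remains true if all the suprema are restricted to arcs of length at least $2^{-k}$. With that restriction, $s_k=\sup_Q|Q|^{-1}\int_Q(\Phi_Q^*)^r\,dm$ is finite and satisfies $s_k\le\Lambda^r+\theta s_k$. Let $k\to\infty$.
\end{proof}

\begin{lem}\label{open}
If $\Jp p$ holds, then $\Jp r$ holds for some $r>p$.
\end{lem}

\begin{proof}
By $\Js p$, we have $\sum_{l\ge1}2^{lp}|\{\Phi_Q^*>2^l\}|\le C|Q|$. Given $l_0$, choose $l\le l_0$ for which the $l$th term is at most $C|Q|/l_0$. Let $\ch(Q)$ consist of the maximal $R\subset Q$ with $\|\Phi(R,Q)\|>2^l$. On these arcs $\|\Phi(R,Q)\|\le C_02^l$, so for $r>p$
\[
\sum_{R\in\ch(Q)}\|\Phi(R,Q)\|^r|R|\le(C_02^{l_0})^{r-p}\,\frac{C_0^pC}{l_0}\,|Q|.
\]
Take $l_0$ large, then $r$ close to $p$, and apply Lemma \ref{iterate}.
\end{proof}

\begin{lem}\label{bmoa}
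If $\Jp p$ holds, then $g_0\in BMOA$.
\end{lem}

\begin{proof}
Fix $Q$, and let $U$ be the $d\times d$ matrix solution with $U(z_Q)=\mathrm{Id}$ and $j'_QU=0$. Put $F=U\psi_Q^\gamma$, $\Delta=\det F$ and $s=p/d$. By \eqref{weighted}, $\|F\|_p^p+\|\Delta\|_s^s\lesssim|Q|$, while $|\Delta(z_Q)|\eqsim1$. Let $v$ be the Poisson integral of $|\Delta|^s/s$. Then $w=v-\log|\Delta|$ is positive and superharmonic, and $w(z_Q)\lesssim1$.

We use the argument of Hall's lemma. Let $R_i\subset Q$ be finitely many disjoint arcs with $w>t$ on each $W_{R_i}$. Let $G$ be the Green potential of the sum of the normalized area measures of these discs. Then
\[
G(z)\eqsim\sum_i\frac{(1-|z|)\,|R_i|}{|1-\bar zz_{R_i}|^2}\lesssim\sum_i\int_{R_i}\frac{1-|z|^2}{|\zeta-z|^2}\,dm(\zeta)\le1 .
\]
By the minimum principle, $w\gtrsim tG$ on $\DD$. Evaluating at $z_Q$ gives $\sum|R_i|\lesssim|Q|/t$.

Combine this with \eqref{uF}, \eqref{LP} and Chebyshev's inequality. We obtain a constant $C$ and a subset of $Q$, of measure at least $|Q|/2$, at each point $\zeta$ of which
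\[
\cN F(\zeta)\le C,\qquad\sum_{\zeta\in R\subset Q}\omega_R(U)^2\le C,
\]
and each $R$ with $\zeta\in R\subset Q$ has a point $a_R\in W_R$ with $|\Delta(a_R)|\ge1/C$. The matrices $U(a_R)^{-1}$ are then uniformly bounded. Since $A_0U(a_R)=-L(U-U(a_R))$, it follows that $\alpha_R\lesssim\omega_R(U)$. Thus $\sum_{\zeta\in R\subset Q}\alpha_R^2\le C'$ on half of $Q$.

The maximal arcs $S$ with $\sum_{S\subset R\subset Q}\alpha_R^2>C'$ therefore have total length at most $|Q|/2$. The arcs $R\subset Q$ contained in none of them contribute at most $C'|Q|$ to $\sum\alpha_R^2|R|$. Iterating inside the arcs $S$, we get $\sum_{R\subset Q}\alpha_R^2|R|\le2C'|Q|$.
\end{proof}

\subsection{Necessity}
The equation $(1+D)f=h$ says that $Lf=h^{(n)}$ and that $f-h$ vanishes to order $n$ at the origin. So $1+D$ is a bijection of the space of all analytic functions. Adding polynomials to $h$ and using the closed graph theorem, we see that $L$ is well posed in $H^p$ exactly when $(1+D)^{-1}$ is bounded on $H^p$. In that case every solution is in $H^p$.

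\begin{prop}\label{test}
Suppose that $L$ is well posed in $H^p$. For any finite family of arcs $Q_i$ and solutions $u_i$, the functions $F_i=u_i\psi_{Q_i}^\gamma$ satisfy
\begin{equation}\label{quadratic}
\Big\|\Big(\sum_i|F_i|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_i|j_{Q_i}u_i|^2\one_{Q_i}\Big)^{1/2}\Big\|_p .
\end{equation}
The constant depends only on $n,d,p,\gamma$, the bounds in \eqref{growth} and the norm of $(1+D)^{-1}$.
\end{prop}

\begin{proof}
First consider one function $F=u\psi_a^\gamma$, with $a=z_Q$, and let $h=(1+D)F$. In the Leibniz expansion of $h^{(n)}=LF$, the terms with no derivative on $\psi_a^\gamma$ add up to $\psi_a^\gamma Lu=0$. Since $(1-|z|)^l|(\psi_a^\gamma)^{(l)}|\lesssim\tau_a^l|\psi_a|^\gamma$ and $\tau_a\le1$,
\[
(1-|z|)^n|h^{(n)}(z)|\lesssim\tau_a(z)\,|\psi_a(z)|^\gamma\,|j_zu| .
\]
Let $z\in\Gamma(\zeta)$, $t=1-|z|$ and $\delta=|1-\bar a\zeta|$. Then
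\[
\tau_a(z)\eqsim\frac t{\delta+t},\qquad|\psi_a(z)|\eqsim\frac{1-|a|}{\delta+t}.
\]
Fix a small $\epsilon>0$. Where $\tau_a<\epsilon$, we use the bound $|\psi_a|^\gamma|j_zu|\lesssim\cN F(\zeta)$, which follows from Cauchy's estimates. Where $\tau_a\ge\epsilon$, inequality \eqref{G1} gives $|\psi_a|^\gamma|j_zu|\lesssim\epsilon^{-K}|\psi_a|^{\gamma-K}|j_au|$. Integrating the squares against $dt/t$, we obtain
\[
\mathsf S_nh(\zeta)\lesssim\epsilon\,\cN F(\zeta)+\epsilon^{-K}|j_au|\,|\psi_a(\zeta)|^{\gamma-K},
\]
with a constant independent of $\epsilon$. For $l<n$, inequality \eqref{G1} also gives
\[
|h^{(l)}(0)|=|F^{(l)}(0)|\lesssim(1-|a|)^{\gamma-K}|j_au|\lesssim|j_au|\,|\psi_a(\zeta)|^{\gamma-K}.
\]

Now let $h_i=(1+D)F_i$. By Khintchine's inequality, the left side of \eqref{quadratic} is at most a constant times $\|(\sum|h_i|^2)^{1/2}\|_p$. By \eqref{area}, \eqref{LP} and the estimates above, this is at most a constant times
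\[
\epsilon\Big\|\Big(\sum_i|F_i|^2\Big)^{1/2}\Big\|_p+\epsilon^{-K}\Big\|\Big(\sum_i|j_{Q_i}u_i|^2|\psi_{Q_i}|^{2(\gamma-K)}\Big)^{1/2}\Big\|_p .
\]
The first term is finite because $u_i\in H^p$, and it is absorbed when $\epsilon$ is small. For the second, use $|\psi_Q|\lesssim\cM\one_Q$ on $\TT$ and the boundedness of $\cM$ on $L^{p(\gamma-K)}(\ell^{2(\gamma-K)})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: \textup{(a)} implies \textup{(b)} and \textup{(c)}]
With a single term, \eqref{quadratic} is \eqref{weighted}. So $\Jp p$ holds, and $g_0\in BMOA$ by Lemma \ref{bmoa}. This gives (b). If $p\ge2$, then $\EE$ follows from Lemma \ref{equiv}.

Let $p<2$ and $r=p/2$, and fix $Q_0$. For $Q\subset Q_0$ let $u_{Q,1},\dots,u_{Q,nd}$ be the solutions whose jets at $z_Q$ form the standard basis, and set
\[
\phi_Q=\sum_l\sum_{R\subset Q}|j'_Ru_{Q,l}|^2\one_R .
\]
For finitely many numbers $a_Q\ge0$, apply \eqref{quadratic} to the solutions $\sqrt{a_Q}\,u_{Q,l}$. By \eqref{uF}, \eqref{LP} and Jensen's inequality,
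\[
\frac1{|Q_0|}\int_{Q_0}\Big(\sum_Qa_Q\phi_Q\Big)^rdm\lesssim\frac1{|Q_0|}\int_{Q_0}\Big(\sum_Qa_Q\one_Q\Big)^rdm\le\Big(\sum_Qa_Q\frac{|Q|}{|Q_0|}\Big)^r .
\]
Thus Lemma \ref{maurey} applies to the functions $(|Q_0|/|Q|)\phi_Q$ on $Q_0$ with normalized measure. It gives $E\subset Q_0$ with $|E|\ge c|Q_0|$ and $\int_E\phi_Q\,dm\lesssim|Q|$ for all $Q\subset Q_0$. By linearity, this is $\EE$.
\end{proof}

\subsection{Sufficiency}
In this subsection we assume that $g_0\in BMOA$ and that $\EE$ holds, with constant $c$. We allow $f$ to take values in the matrices with $d$ rows; summing over columns extends $\EE$ and \eqref{G2} to such functions. For a tree $\cS$ put
\[
f^*_\cS(\zeta)=\sup_{\zeta\in R\in\cS^+}|j_Rf| .
\]

\begin{prop}\label{local}
Let $Q_0$ and $E$ be as in $\EE$. Let $\cS$ be a tree with top $P\subset Q_0$ such that $|E\cap R|\ge\frac c2|R|$ for all $R\in\cS$. Suppose that $f$ is analytic and that $e_R,b_R\ge0$ satisfy
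\[
\ell_R(f)\le e_R+b_R|j_Rf|\quad(R\in\cS),\qquad\sum_{R\in\cS}(\alpha_R^2+b_R^2)\one_R\le B .
\]
Then, with a constant depending only on $L$ and $B$,
\[
\cE(\cS):=\int_P(f^*_\cS)^2\,dm+\sum_{R\in\cS}|j'_Rf|^2|R|\le C_B\Big(|P|\,|j_Pf|^2+\sum_{R\in\cS}e_R^2|R|\Big).
\]
\end{prop}

\begin{proof}
By monotone convergence we may assume that $\cS$ is finite. Put
\[
y_R=|j'_Rf|,\qquad x_R=\max_{R\subset Q\subset P}|j_Qf|,\qquad\eta_R=e_R+(\alpha_R+b_R)x_R .
\]
If $R\in\cS$ and $R\subset Q\subset P$, then $L(f-f(z_Q))=Lf-A_0f(z_Q)$. Hence
\begin{equation}\label{const}
\ell_R(f-f(z_Q))\le\eta_R .
\end{equation}
Taking $Q=R$ and applying \eqref{G2} to $f-f(z_R)$, we get
\begin{equation}\label{step}
\omega_R(f)\lesssim y_R+\eta_R,\qquad y_{R'}\lesssim y_R+\eta_R\quad\text{for each child $R'$ of $R$}.
\end{equation}

\emph{Step 1: the derivatives.} We claim that
\begin{equation}\label{Y}
Y:=\sum_{R\in\cS}y_R^2|R|\lesssim y_P^2|P|+\sum_{R\in\cS}\eta_R^2|R| .
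\end{equation}
For $Q\in\cS$ let $u_Q$ be the solution with $j_Qu_Q=j'_Qf$. The function $f-f(z_Q)-u_Q$ has zero jet at $z_Q$. If $R\in\cS$ lies $k$ generations below $Q$, then \eqref{const} and $k$ applications of \eqref{G2} give
\begin{equation}\label{kstep}
y_R\le|j'_Ru_Q|+C_k\sum_{R\subsetneq S\subset Q}\eta_S .
\end{equation}
Let $Y_k$ be the sum of $|j'_Ru_Q|^2|R|$ over all such pairs $R,Q$. By $\EE$ and the density hypothesis, $\sum_{k\ge1}Y_k\le C_1Y$, where $C_1$ depends only on the constants in $\EE$. As in Datko's argument for exponential stability \cite{Dat}, there is therefore some $k\le4C_1+1$ with $Y_k\le Y/4$.

For this $k$, square \eqref{kstep} and sum. The arcs at least $k$ generations below $P$ contribute to $Y$ at most $Y/2+C\sum_{S\in\cS}\eta_S^2|S|$. The first $k$ generations are controlled by \eqref{step}. This proves \eqref{Y}.

\emph{Step 2: the values.} Write $\chi_R=\alpha_R^2+b_R^2$ and $\Pi=|P|\,|j_Pf|^2+\sum_{R\in\cS}e_R^2|R|$. Lemma \ref{NS}, \eqref{step} and \eqref{Y} show that every tree $\cS'\subset\cS$ with top $P$ satisfies
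\begin{equation}\label{pre}
\cE(\cS')\le C_2\Pi+C_2\sum_{R\in\cS'}\chi_Rx_R^2|R|,
\end{equation}
with $C_2$ independent of $\cS'$ and $B$.

Let $t_R=\sum_{R\subset Q\subset P}\chi_Q$ and $\cS_t=\{R\in\cS:t_R\le t\}$. If $R\in\cS$ and $s\ge t_R-\chi_R$, then $R\in\cS_s^+$, and so $x_R\le f^*_{\cS_s}$ on $R$. Along a chain of arcs, the intervals $(t_R-\chi_R,t_R)$ are disjoint. Therefore
\[
\sum_{R\in\cS_t}\chi_Rx_R^2\one_R\le\int_0^t(f^*_{\cS_s})^2\,ds .
\]
Now \eqref{pre} gives $\cE(\cS_t)\le C_2\Pi+C_2\int_0^t\cE(\cS_s)\,ds$. Since $\cS_B=\cS$, Gronwall's inequality yields $\cE(\cS)\le C_2e^{C_2B}\Pi$.
\end{proof}

\begin{lem}\label{stopping}
There is $\Lambda$ with the following property. Let $f$ be analytic, and suppose that $\rho\ge|j_Pf|$ satisfies
\[
\Big|\Big\{\sum_{R\subset P}\ell_R(f)^2\one_R>\rho^2\Big\}\Big|\le\frac c{12}|P| .
\]
Then there is a family $\ch(P)$ of disjoint subarcs of $P$, of total length at most $(1-\frac c4)|P|$, such that $|j_Rf|\le\Lambda\rho$ whenever $R\subset P$ is not strictly contained in a member of $\ch(P)$.
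\end{lem}

\begin{proof}
Let $E$ be the set given by $\EE$ for $Q_0=P$. Let $\cS$ be the largest tree with top $P$ all of whose arcs $R$ satisfy
\[
|E\cap R|\ge\frac c2|R|,\qquad\sum_{R\subset S\subset P}\alpha_S^2\le B,\qquad\sum_{R\subset S\subset P}\ell_S(f)^2\le\rho^2 .
\]
The union of the arcs that violate the first condition meets $E$ in measure at most $\frac c2|P|$. So this union has measure at most $(1-\frac c2)|P|$. By \eqref{carleson}, the arcs that violate the second condition cover at most $\frac c{12}|P|$ if $B$ is large. The same bound holds for the third condition by hypothesis.

Proposition \ref{local}, with $e_R=\ell_R(f)$ and $b_R=0$, gives $\int_P(f^*_\cS)^2\,dm\lesssim\rho^2|P|$. Hence $|\{f^*_\cS>\Lambda_0\rho\}|\le\frac c{12}|P|$ for a large constant $\Lambda_0$.

Let $\ch(P)$ consist of the maximal $R\subset P$ such that $R\notin\cS$ or $|j_Rf|>\Lambda_0\rho$. Their total length is at most $(1-\frac c4)|P|$; in particular $P\notin\ch(P)$. An arc contained in none of them has $|j_Rf|\le\Lambda_0\rho$. If $R\in\ch(P)$, its parent $Q$ has $|j_Qf|\le\Lambda_0\rho$ and $\ell_Q(f)\le\rho$, so $|j_Rf|\lesssim\rho$ by \eqref{G2}.
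\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Clearly (b) implies (a). Assume (c). Then $g_0\in BMOA$ by Lemma \ref{bmoa}, and $\Js r$ holds for some $r>p$ by Lemma \ref{open}. Let $h\in H^p$ and $Lf=h^{(n)}$. Since $\ell_R(f)\le\omega_R(h)$, inequality \eqref{LP} shows that
\[
H=\Big(\sum_R\ell_R(f)^2\one_R\Big)^{1/2}\in L^p .
\]
For each $P$, let $u_P$ be the solution with $j_Pu_P=j_Pf$, and set
\[
\rho_P=\Big(\frac{12}{c\,|P|}\int_PH^{p/2}\,dm\Big)^{2/p}.
\]
By Chebyshev's inequality, Lemma \ref{stopping} applies to $f-u_P$ with $\rho=\rho_P$. Let $\cP$ be the smallest family that contains $\TT$ and contains $\ch(P)$ whenever it contains $P$. The sets $P\setminus\bigcup\ch(P)$, $P\in\cP$, are disjoint and have measure at least $\frac c4|P|$. Hence, for $s>1$ and $\phi\ge0$,
\begin{equation}\label{sparse}
\sum_{P\in\cP}|P|\Big(\frac1{|P|}\int_P\phi\,dm\Big)^s\lesssim\|\cM\phi\|_s^s\lesssim\|\phi\|_s^s .
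\end{equation}
In particular, $\sum_{P\in\cP}\rho_P^p|P|\lesssim\|H\|_p^p$.

Given $R$, let $\TT=P_0\supset\dots\supset P_k$ be the members of $\cP$ that contain $R$. Write
\[
f=u_{P_0}+\sum_{i<k}(u_{P_{i+1}}-u_{P_i})+(f-u_{P_k}).
\]
The solution $u_{P_{i+1}}-u_{P_i}$ has the same jet at $z_{P_{i+1}}$ as $f-u_{P_i}$, and this jet has norm at most $\Lambda\rho_{P_i}$. Also $|j_R(f-u_{P_k})|\le\Lambda\rho_{P_k}$. Therefore
\begin{equation}\label{dom}
\sup_{R\ni\zeta}|j_Rf|\le|j_\TT f|\,\Phi_\TT^*(\zeta)+\Lambda\sum_{P\in\cP}\rho_PG_P(\zeta),\qquad G_P=\one_P+\sum_{P'\in\ch(P)}\Phi^*_{P'}\one_{P'} .
\end{equation}
Each $G_P$ is supported in $P$, and $\int G_P^r\,dm\lesssim|P|$ by $\Js r$.

If $p\le1$, it follows at once that $\|\sum\rho_PG_P\|_p^p\lesssim\sum\rho_P^p|P|$. If $p>1$, take $\phi\ge0$ in $L^{p'}$. H\"older's inequality, and \eqref{sparse} with $s=p'/r'>1$, give
\[
\sum_{P\in\cP}\rho_P\int G_P\phi\,dm\lesssim\sum_{P\in\cP}\rho_P|P|\Big(\frac1{|P|}\int_P\phi^{r'}dm\Big)^{1/r'}\lesssim\Big(\sum_{P\in\cP}\rho_P^p|P|\Big)^{1/p}\|\phi\|_{p'} .
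\]
In both cases the right side of \eqref{dom} is in $L^p$. By \eqref{G2},
\[
\sup_{0\le t<1}|f(t\zeta)|\lesssim\sup_{R\ni\zeta}|j_Rf|+H(\zeta),
\]
so $f\in H^p$. This proves (a).
\end{proof}

\subsection{Proof of Theorem \ref{structure} and Corollary \ref{Tga}}
Part (i) is contained in Lemma \ref{equiv}. By Lemmas \ref{equiv} and \ref{open}, the exponents for which $\Jp p$ holds form an interval $(0,p_1)$, possibly empty or infinite. By Theorem \ref{main}, $p_0=p_1$ if $\EE$ holds, and $p_0=0$ otherwise.

To finish (ii), assume $\EE$. Apply Lemma \ref{stopping} to the matrix solution whose jet at $z_P$ is the $nd\times nd$ identity matrix, with $\rho=\sqrt{nd}$. The resulting families satisfy the hypotheses of Lemma \ref{iterate} as soon as $(\Lambda\rho)^r(1-\frac c4)<1$. This is true for small $r$, so $p_1>0$.

For (iii), suppose that $L$ satisfies $\EE$, and let $\widetilde L$ be obtained by adding $BMOA$ functions to its symbols. By \eqref{carleson}, and \eqref{G2} for $\widetilde L$, there are numbers $b_R$ with $\sum_{R\subset Q}b_R^2|R|\lesssim|Q|$ such that $\ell_R(u)\le b_R|j_Ru|$ whenever $\widetilde Lu=0$. Given $Q_0$ and its set $E$, let $\cS_0$ be the largest tree with top $Q_0$ whose arcs satisfy
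\[
|E\cap R|\ge\frac c2|R|,\qquad\sum_{R\subset S\subset Q_0}(\alpha_S^2+b_S^2)\le B .
\]
Let $\widetilde E$ be the set of $\zeta\in Q_0$ such that every $R$ with $\zeta\in R\subset Q_0$ belongs to $\cS_0$. As in Lemma \ref{stopping}, $|\widetilde E|\ge\frac c4|Q_0|$ for large $B$. For $Q\subset Q_0$ and $\widetilde Lu=0$, apply Proposition \ref{local} to the tree $\{R\in\cS_0:R\subset Q\}$, with $e_R=0$. This gives
\[
\sum_{R\subset Q}|j'_Ru|^2|\widetilde E\cap R|\le\sum_{R\in\cS_0,\ R\subset Q}|j'_Ru|^2|R|\lesssim|Q|\,|j_Qu|^2 ,
\]
which is $\EE$ for $\widetilde L$.

When all the symbols vanish, the solutions are the polynomials of degree less than $n$. They satisfy $|j'_Ru|\lesssim(|R|/|Q|)|j_Qu|$ for $R\subset Q$, so $\EE$ holds. This proves the last assertion of (iii). Corollary \ref{Tga} is the case $g_k=-a_kg/\lambda$. \qed

\subsection{Proof of Theorem \ref{algebra}}
Write $\varphi=\varphi_T$. We first show that $\varphi(\DD)$, and hence its closure, lies in $\sigma(T|H^p)$ for every $p$.

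If $\lambda=\varphi(0)$, every function in the range of $\lambda-T$ vanishes at the origin. For any other $\lambda\in\varphi(\DD)$, choose $r<1$ such that $\lambda-\varphi$ has zeros in $|z|<r$ and none on $|z|=r$. On the disc algebra of $\{|z|\le r\}$, the operator $V$ is compact. After integration by parts, so is each generator $D$, and hence so is $T-M_\varphi$. Thus $\lambda-T$ is Fredholm of negative index on that space, and its range misses some polynomial. In both cases $\lambda-T$ is not onto $H^p$. We put $\kappa=\infty$ on the closure of $\varphi(\DD)$.

For the remaining $\lambda$ we use Higman's linearization \cite{Hi}. An operator $X-YZ$ is invertible if and only if $\left(\begin{smallmatrix}X&Y\\Z&1\end{smallmatrix}\right)$ is invertible. Applying this repeatedly, we remove all products of generators from $\lambda-T$. So $\lambda-T$ is invertible on $H^p$ exactly when a certain block operator $M_{\Psi_\lambda}+\widehat D$ is. Here $\widehat D$ has the form \eqref{LD}, and $\Psi_\lambda$ is a matrix with entries in $H^\infty$ that is affine in $\lambda$. The same calculation with the integration operators replaced by zero shows that $\det\Psi_\lambda=\lambda-\varphi$. Hence $\Theta_\lambda=\Psi_\lambda^{-1}$ has entries in $H^\infty$, and
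\[
M_{\Psi_\lambda}+\widehat D=(1+D_\lambda)M_{\Psi_\lambda},\qquad D_\lambda=\widehat DM_{\Theta_\lambda}.
\]
If $\widehat D$ has coefficients $A_k$, then $D_\lambda$ has coefficients $\sum_{k\ge l}\binom klA_k\Theta_\lambda^{(k-l)}$, $0\le l<n$. These are holomorphic in $\lambda$ and satisfy \eqref{growth} locally uniformly. By \eqref{carleson} and the inclusion $H^\infty\subset BMOA$, the $l$th symbol of $D_\lambda$ is in $BMOA$ whenever that of $\widehat D$ is.

Let $L_\lambda$ be the corresponding system, and put $\kappa(\lambda)=1/p_0(L_\lambda)$. Theorems \ref{main} and \ref{structure} give the formula for the spectrum and the assertion about finiteness. The sets $\{\kappa<1/p\}$ are resolvent sets, hence open, so $\kappa$ is upper semicontinuous.

To prove the sub-mean value inequality, take a closed disc in $\{\kappa<\infty\}$ with centre $\lambda_0$. Let $\nu$ be normalized arc length on its boundary, and let $v>\kappa$ be a continuous function on that circle. Near each point of the circle there is $p>1/v$ for which $(1+D_\lambda)^{-1}$ is uniformly bounded on $H^p$. By Proposition \ref{test}, \eqref{uF}, \eqref{LP} and compactness,
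\[
\int_Q(\Phi^*_{Q,\lambda})^{1/v(\lambda)}\,dm\le C|Q|
\]
for all $Q$ and all $\lambda$ on the circle. The matrices $\Phi_\lambda(R,Q)$ are holomorphic in $\lambda$, so $\log\Phi^*_{Q,\lambda_0}\le\int\log\Phi^*_{Q,\lambda}\,d\nu(\lambda)$. Put $v_0=\int v\,d\nu$. Jensen's inequality for the probability measure $v\,d\nu/v_0$ gives
\[
(\Phi^*_{Q,\lambda_0})^{1/v_0}\le\int(\Phi^*_{Q,\lambda})^{1/v(\lambda)}\,\frac{v(\lambda)}{v_0}\,d\nu(\lambda).
\]
Integrating over $Q$, we find that $L_{\lambda_0}$ satisfies $\Js{1/v_0}$. It also satisfies $\EE$, because $\kappa(\lambda_0)<\infty$. So $\kappa(\lambda_0)<v_0$. Letting $v$ decrease to $\kappa$ shows that $\kappa$ is subharmonic.

Finally, suppose that $\sigma(T|H^p)=\{0\}$ for one $p$. Then $\varphi=0$, and $\kappa$ is bounded and subharmonic on $\CC\setminus\{0\}$, hence constant there. Since $T$ is bounded on every $H^q$, we have $\kappa(\lambda)\to0$ as $\lambda\to\infty$. So the constant is zero. \qed

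\subsection{Proof of Theorem \ref{example}}
Let $|Q|=2^{-k}$ and $R\subset Q$, and let $R^*$ be the image of $R$ under $\zeta\mapsto\zeta^{2^k}$. Then $z_R^{2^k}=z_{R^*}$ and $|z_R-z_Q|\lesssim2^{-k}$. Since $g(z)=\sum_{i<k}z^{2^i}+g(z^{2^k})$, we have
\begin{equation}\label{self}
g(z_R)-g(z_Q)=g(z_{R^*})+O(1).
\end{equation}
Put $Z_k(t)=2^{-k}\sum_{|R|=2^{-k}}|e^{tg(z_R)}|$. By \eqref{self}, $|\log Z_{k+l}-\log Z_k-\log Z_l|\le C|t|$. Hence $\log_2Z_k(t)/k$ converges. Since $g$ is a Bloch function, the limit defining $\beta(t)$ exists and has the same value. Moreover,
\begin{equation}\label{Z}
|\log Z_k(t)-k\beta(t)\log2|\le C|t| .
\end{equation}

The function $\beta$ is convex, and $\beta(0)=0$. The mean of $g(z_R)$ over the arcs of length $2^{-k}$ is $O(1)$, since the first $k$ terms of $g$ have mean zero. So \eqref{Z} gives $\limsup_{s\downarrow0}\beta(s\mu)/s\le C|\mu|/k$ for every $k$. Thus $\beta(s\mu)<s$ for small $s>0$, and convexity yields
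\begin{equation}\label{strict}
\beta(r\mu)\le r\quad\Longrightarrow\quad\beta(s\mu)<s\ \text{ for all }0<s<r.
\end{equation}

The operator $1-\mu T$ corresponds to $Lu=u''-\mu g'u'$, whose solutions have $u'=\mathrm{const}\cdot e^{\mu g}$. By \eqref{self} and \eqref{Z}, for each fixed $s>0$,
\begin{equation}\label{moments}
\sum_{R\subset Q,\ |R|=2^{-l}|Q|}|j'_Ru|^s|R|\eqsim2^{l(\beta(s\mu)-s)}\,|Q|\,|j'_Qu|^s,
\end{equation}
uniformly in $Q$ and $l$.

We claim that $\Jp p$ holds if and only if $\beta(p\mu)<p$. Since $|j_Ru|\lesssim|j_Qu|+\sum_{R\subset S\subset Q}|j'_Su|$, geometric decay in \eqref{moments} with $s=p$ implies $\Js p$. Conversely, $\Jp p$ implies $\Js r$ for some $r>p$. Then \eqref{moments} forces $\beta(r\mu)\le r$, and \eqref{strict} gives $\beta(p\mu)<p$.

Next, $\EE$ holds if and only if $\beta(2\mu)<2$. One direction follows from \eqref{moments}, with $E=Q_0$. For the other, let $E$ be the set for $Q_0=\TT$ and fix $l_0$. By Lebesgue's density theorem there is $Q$ with $|Q\setminus E|\le2^{-l_0-1}|Q|$. Then $|E\cap R|\ge|R|/2$ in the first $l_0$ generations below $Q$. Applying $\EE$ and \eqref{moments} to a nonzero solution with $u(z_Q)=0$, we obtain
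\[
\sum_{l\le l_0}2^{l(\beta(2\mu)-2)}\le C,
\]
with $C$ independent of $l_0$. Hence $\beta(2\mu)<2$.

By Theorem \ref{main} and \eqref{strict}, $1-\mu T$ is invertible on $H^p$ exactly when $\beta(q\mu)<q$, where $q=\max(p,2)$. Also $0\in\sigma(T|H^p)$, because $Tf(0)=0$ for all $f$. This proves the formula for the spectrum.

For an arc $R$ of length $2^{-k}$ with endpoint $1$ we have $g(z_R)=k+O(1)$. So $\beta(t)\ge t/\log2-1$ for $t>0$, and by continuity there is $\mu>0$ with $\beta(2\mu)=2$. For this $\mu$ condition $\EE$ fails, so $L$ is not well posed in any $H^p$. On the other hand, \eqref{strict} shows that $\Jp p$ holds for every $p<2$. \qed

\end{document}
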